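\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}

\begin{document}

\title{Newton's inequalities and $h$-vectors of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{palindromic real-rooted polynomial, ultra log-concavity,
simplicial polytope, $h$-vector, $g$-theorem}
\subjclass[2020]{52B05, 05A20, 05E45}

\begin{abstract}
We give a short proof of a theorem of Guo and Kang, which answers a question
of Brenti: a monic palindromic polynomial in $\N[t]$ whose roots are all real
is the $h$-polynomial of a simplicial convex polytope. We derive McMullen's
conditions directly from Newton's inequalities, so that real-rootedness may be
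weakened to ultra log-concavity.
\end{abstract}

\maketitle

\section{Introduction}

Let
\[
  h(t)=h_0+h_1t+\cdots+h_dt^d\in\N[t]
\]
have degree $d$, where $\N=\{0,1,2,\ldots\}$. We call $h(t)$
\emph{palindromic} when $(h_0,\ldots,h_d)=(h_d,\ldots,h_0)$.

Brenti \cite[Problem 2.9]{Brenti} asked whether the following statement holds,
and Guo and Kang \cite[Theorem 1.1]{GK} recently proved it. The purpose of this
note is to give a simpler proof.

\begin{theorem}\label{thm:main}
If $h(t)\in\N[t]$ is monic and palindromic of degree $d$, and all of its roots
are real, then $(h_0,\ldots,h_d)$ is the $h$-vector of a simplicial convex
polytope.
\end{theorem}

Here a $d$-dimensional convex polytope is \emph{simplicial} when its proper
faces are simplices. If $f_i$ of these faces have exactly $i$ vertices, with
$f_0=1$ for the empty face, then the \emph{$h$-vector} lists the coefficients
of the \emph{$h$-polynomial} $\sum_{i=0}^d f_i\,t^i(1-t)^{d-i}$.

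The proof in \cite{GK} starts from the expansion
$h(t)=\sum_j\gamma_j\,t^j(1+t)^{d-2j}$. By work of Gal \cite{Gal}, the
polynomial $\sum_j\gamma_jt^j$ lies in $\N[t]$ and is real-rooted. A theorem of
Bell and Skandera \cite{BS} then supplies a multicomplex with $\gamma_j$
monomials of degree $j$. This is combined with the ballot complexes of Nevo,
Petersen and Tenner \cite{NPT} to build a second multicomplex, to which the
$g$-theorem is applied.

We shall check the inequalities of the $g$-theorem directly, without
$\gamma$-vectors, multicomplexes or the Bell--Skandera theorem. Only two
classical results are quoted. To state the first, write a positive integer $a$,
for a given $i\geq1$, in the unique form
\[
  a=\binom{n_i}{i}+\binom{n_{i-1}}{i-1}+\cdots+\binom{n_\ell}{\ell},
  \qquad n_i>\cdots>n_\ell\geq\ell\geq1.
\]
Thus $n_i$ is the largest integer with $\binom{n_i}{i}\leq a$. Set
\[
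  a^{\langle i\rangle}
  =\binom{n_i+1}{i+1}+\binom{n_{i-1}+1}{i}+\cdots+\binom{n_\ell+1}{\ell+1},
  \qquad 0^{\langle i\rangle}=0.
\]
Throughout, we put $m=\lfloor d/2\rfloor$ and define the \emph{$g$-vector}
$(g_0,\ldots,g_m)$ by
\[
  g_0=h_0,\qquad g_i=h_i-h_{i-1}\quad(1\leq i\leq m).
\]
The following is the sufficiency half of the $g$-theorem. Its conditions were
formulated by McMullen \cite{McMullen}, and Stanley \cite{Stanley} showed that
they are also necessary.

\begin{theorem}[Billera and Lee \cite{BL}]\label{thm:BL}
Let $(h_0,\ldots,h_d)$ be a palindromic vector of integers. Suppose that
$g_0=1$, that $g_1,\ldots,g_m\geq0$, and that
$g_{i+1}\leq g_i^{\langle i\rangle}$ for $1\leq i<m$. Then $(h_0,\ldots,h_d)$
is the $h$-vector of a simplicial convex polytope of dimension $d$.
\end{theorem}

The second result consists of Newton's inequalities. We call $h(t)$
\emph{ultra log-concave} when the numbers $q_j=h_j/\binom dj$, $0\leq j\leq d$,
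are positive and satisfy
\[
  q_j^2\geq q_{j-1}q_{j+1}\qquad(1\leq j<d).
\]

\begin{theorem}[{Newton, see \cite[Theorem 51]{HLP}}]\label{thm:newton}
A polynomial with positive coefficients and only real roots is ultra
log-concave.
\end{theorem}

Our contribution is the next statement, which is proved from the definitions in
Section \ref{sec:proof}.

\begin{theorem}\label{thm:ulc}
Let $h(t)\in\N[t]$ be monic, palindromic and ultra log-concave. Then $g_0=1$,
the numbers $g_1,\ldots,g_m$ are positive, and
$g_{i+1}<g_i^{\langle i\rangle}$ for $1\leq i<m$.
\end{theorem}

Theorem \ref{thm:main} follows at once. Under its hypotheses $h(t)\geq h_0=1$
for $t\geq0$, so all roots are negative and hence all coefficients are
positive. Now apply Theorems \ref{thm:newton}, \ref{thm:ulc} and \ref{thm:BL}
in turn.

\begin{remark}
By Theorems \ref{thm:ulc} and \ref{thm:BL}, the conclusion of Theorem
\ref{thm:main} holds for every monic, palindromic, ultra log-concave polynomial
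in $\N[t]$. This class is strictly larger. It contains $1+6t+9t^2+6t^3+t^4$,
whose $\gamma$-vector $(1,2,-1)$ has a negative entry. Ordinary log-concavity
is not enough, since $(1,2,4,2,1)$ has $g_2=2>1=g_1^{\langle1\rangle}$. In the
real-rooted case, the construction in \cite{GK} also shows that the $g$-vector
is a pure $O$-sequence. That property is not part of Theorem \ref{thm:main},
and we do not reprove it.
\end{remark}

\begin{remark}
The idea of obtaining bounds of the form $a_{i+1}\leq a_i^{\langle i\rangle}$
from the classical inequalities for a real-rooted polynomial $\sum_i a_it^i$ is
due to Bell and Skandera \cite{BS}. Mu and Welker \cite[Section 3]{MW} reproved
their theorem using ultra log-concavity and binomial coefficients with real
upper argument. The rounding at the end of our proof is essentially theirs.
These results do not apply to the $g$-vector itself: for $h(t)=(1+t)^6$, the
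polynomial $\sum_i g_it^i=1+5t+9t^2+5t^3$ is not ultra log-concave. The new
step is the estimate \eqref{eq:key} for the differences $g_i$.
\end{remark}

\section{Proof of Theorem \ref{thm:ulc}}\label{sec:proof}

Let $h(t)$ be as in Theorem \ref{thm:ulc}, so that $g_0=h_0=h_d=1$. We work
with the ratios
\[
  r_j=\frac{j\,h_j}{h_{j-1}}\qquad(1\leq j\leq d).
\]
The only properties of them that we need are
\begin{equation}\label{eq:ratios}
  r_j>j\quad\text{and}\quad r_{j+1}\leq r_j-1\qquad(1\leq j\leq m).
\end{equation}
To see these, write $r_j=(d-j+1)s_j$, where $s_j=q_j/q_{j-1}$. Ultra
log-concavity says that $s_1\geq\cdots\geq s_d$, and palindromicity gives
$s_{d+1-j}=1/s_j$. For $j\leq m$ we therefore have $s_j\geq1/s_j$, that is,
$s_j\geq1$. Hence $r_j\geq d-j+1>j$ and
$r_{j+1}\leq(d-j)s_j=r_j-s_j\leq r_j-1$.

\begin{proof}[Proof of Theorem \ref{thm:ulc}]
The inequality $r_j>j$ says that $g_j>0$, for $1\leq j\leq m$. Fix
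$1\leq i<m$, and put
\[
  r=r_i,\qquad x=\frac{(i+1)\,g_{i+1}}{g_i}>0.
\]
We first show that
\begin{equation}\label{eq:key}
  (x+1)(x+2)\cdots(x+i)\leq i!\,g_i.
\end{equation}
From the definition of the ratios and \eqref{eq:ratios},
\[
  g_i=\frac{r-i}{r}\,h_i,\qquad
  (i+1)\,g_{i+1}=(r_{i+1}-i-1)\,h_i\leq(r-i-2)\,h_i.
\]
Dividing, we get
\[
  x+1\leq\frac{r(r-i-2)}{r-i}+1=r-\frac{r+i}{r-i}.
\]
Let $0\leq k<i$. Since $r>i$, we have $\frac{r+i}{r-i}\geq\frac{r+k}{r-k}$.
Also $r+k\leq r_{i-k}$ by \eqref{eq:ratios}. Therefore
\[
  x+1+k\;\leq\;(r+k)-\frac{r+k}{r-k}
  \;=\;(r+k)\,\frac{r-k-1}{r-k}
  \;\leq\;r_{i-k}\,\frac{r-k-1}{r-k}.
\]
Multiply these inequalities for $k=0,\ldots,i-1$. The fractions on the right
telescope to $(r-i)/r=g_i/h_i$, while $r_1\cdots r_i=i!\,h_i$. This proves
\eqref{eq:key}.

Now let $n\geq i$ be the largest integer with $\binom ni\leq g_i$. Then
\[
  i!\,g_i<i!\binom{n+1}{i}=(n-i+2)(n-i+3)\cdots(n+1),
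\]
so \eqref{eq:key} forces $x<n-i+1$. It follows that
\[
  g_{i+1}=\frac{x}{i+1}\,g_i
  <\frac{n-i+1}{i+1}\binom{n+1}{i}
  =\binom{n+1}{i+1}.
\]
The right-hand side is the first term of the sum defining
$g_i^{\langle i\rangle}$, and so $g_{i+1}<g_i^{\langle i\rangle}$.
\end{proof}

\end{document}
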